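\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}

\title{The least simple permutoassociahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barali\'c, Ivanovi\'c and Petri\'c realised the simple
permutoassociahedron by inequalities whose right-hand sides are of
exponential size. We describe all the possible right-hand sides by
an irredundant system of linear conditions, and show that one of
the resulting integral polytopes is a Minkowski summand of all the
others. Its vertices are given by a formula of Loday's type, with
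coordinates between $0$ and $n(n+1)(n+2)/3-n$. It is also the least
symmetric Delzant realisation, whatever the normals, while without
the Delzant condition the size can be asymptotically halved. The
description of right-hand sides extends to every Weyl group and
every connected graph, and a least integral polytope exists exactly
for block graphs.

\vspace{.3cm}

\noindent {\small {\it Keywords$\,$}: permutoassociahedron, simple
polytopes, lattice polytopes, type cone, Minkowski sum, Weyl groups}
\end{abstract}

\maketitle

\section{Introduction}

Two well known $n$-dimensional polytopes have as vertices the
complete bracketings of permuted products of $n+1$ letters. One is
the permutoassociahedron of Kapranov, \cite{K93}, realised by Reiner
and Ziegler, \cite{RZ94}. The other is simple. Its faces are
described by a simplicial complex $C$ due to Petri\'c, \cite{P14},
and Barali\'c, Ivanovi\'c and Petri\'c, \cite[Theorem~5.2]{BIP19},
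realised $C$ by an explicit system of inequalities. Their polytope
$\mathbf{PA}_n$ is built from powers of $3$, like the associahedron
of Stasheff and Shnider, \cite{S97}. Once the denominators are
cleared, it needs a cube whose side is at least of order $9^n$. For
the associahedron, Loday, \cite{L04}, replaced the powers of $3$ by
binomial coefficients. We look for the counterpart of Loday's
polytope, and ask whether anything smaller is possible.

Other realisations of $C$ have appeared since. Ivanovi\'c,
\cite{I20}, obtained polytopes with the normal fan of
$\mathbf{PA}_n$ as Minkowski sums. The general construction of
Mantovani, Padrol and Pilaud, \cite{MPP25}, covers $C$ as well.
Backman and Castillo, \cite{BC26}, found polytopal bases for the
deformation cones of fans of this kind, and with them another
Minkowski sum that realises $C$. As far as we know, neither the
facets of the deformation cone of $\mathbf{PA}_n$ nor its smallest
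integral realisation have been determined. The work closest to ours
is that of Castillo and Liu, \cite{CL22}, who described the
deformation cone of the nested permutohedron, and of Padrol, Pilaud
and Poullot, \cite{PPP23}, who did so for graph associahedra and
nestohedra. The idea of placing Loday's associahedra at the vertices
of a permutohedron is used for Kapranov's polytope in \cite{CL23}.
Gaiffi, \cite{G15}, generalised that polytope to all finite
reflection groups.

We first keep the normals of $\mathbf{PA}_n$.
Theorem~\ref{cone} gives necessary and sufficient conditions, none
of them redundant, for a choice of right-hand sides to realise $C$.
The theorem of \cite{BIP19} is the case of one particular choice.
Our main result, Theorem~\ref{main}, presents an explicit integral
realisation $\mathbf{L}_n$ in a cube of side
\[
\frac{n(n+1)(n+2)}{3}-n,
\]
which is a Minkowski summand of every integral realisation with
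these normals, symmetric or not. Hence, it minimises at once the
volume, all the widths and all the edge lengths. The proofs work
with any Weyl group in place of the symmetric group, and any graph
associahedron in place of the associahedron. In that generality, a
least integral realisation exists if and only if the graph is a
block graph (Theorem~\ref{block}).

We then let the normals vary (Theorem~\ref{normals}). The polytope
$\mathbf{L}_n$ remains the least among all symmetric Delzant
realisations of $C$. The Delzant condition cannot be removed, since
we construct symmetric integral realisations in cubes of side
$n^3/6+O(n^2)$. For arbitrary symmetric integral realisations we
prove only the lower bound $2n^2-n$, and the optimal order of growth
in that class is left open.

In what follows, $I-p$ stands for $I-\{p\}$, and a segment of a
linear order always means an initial segment.

\section{Nested sets over a Coxeter complex}\label{nested}

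This section fixes the complexes and the fans that we work with.
The material is standard (cf.\ \cite{H90}, \cite{CD06} and
\cite{P09}), and we include short proofs in the form needed later.

Consider a crystallographic root system that spans a real vector
space $V$ of dimension $n\geq 1$. Let $S=\{1,\ldots,n\}$, let
$\alpha_i$, $i\in S$, be the simple roots, let $Q$ be the lattice
they generate, and let $\omega_i$, $i\in S$, be the dual basis of
$V^*$. The Weyl group $W$ is generated by the reflections $s_i$,
where $s_i\alpha_j=\alpha_j-c_{ij}\alpha_i$. The Cartan matrix
$(c_{ij})$ is invertible, $c_{ii}=2$, and
$c_{ij}\in\{0,-1,-2,-3\}$ for $i\neq j$.

For $w\in W$ and $I\subseteq S$, let $wI=\{w\omega_i\mid i\in I\}$.
These sets form the Coxeter complex, and the cones they span form a
complete simplicial fan. We have $wI=w'I'$ iff $I=I'$ and $w^{-1}w'$
belongs to the subgroup generated by the $s_i$ with $i\notin I$.

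Let $G$ be a connected graph on $S$. We identify a subset of $S$
with the subgraph it induces. A \emph{tube} is a non-empty connected
subset of $S$. A set of tubes is \emph{nested} when any two of its
members are comparable or have a disconnected union.

\begin{dfn}
Let $\mathcal{B}=\{wI\mid w\in W,\ I \text{ is a tube}\}$. The
simplicial complex $C(W,G)$ on $\mathcal{B}$ consists of the sets
$wN=\{wI\mid I\in N\}$, where $w\in W$ and $N$ is nested. A polytope
\emph{realises} $C(W,G)$ when its poset of non-empty faces is
isomorphic to $(C(W,G),\supseteq)$. The isomorphism is part of the
data, so the facets are labelled by $\mathcal{B}$.
\end{dfn}

\begin{exm}\label{classical}
Let $V$ be the hyperplane $x_0+\ldots+x_n=0$ in $\mathbf{R}^{n+1}$,
with $\alpha_j=e_j-e_{j-1}$ and $\omega_j=x_j+\ldots+x_n$, and let
$G$ be the path $1-2-\ldots-n$. If the permutation $w$ maps each $j$
to $i_j$, identify $w\omega_j$ with the set $\{i_j,\ldots,i_n\}$.
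Then $\mathcal{B}$ and $C(W,G)$ are the building set $\mathcal{B}_1$
and the complex $C$ of \cite[Section~3]{BIP19}. A maximal simplex
$wN$ is a complete bracketing of $i_0\cdot i_1\cdot\ldots\cdot i_n$.
Here the dots are numbered by $S$, and a tube of $N$ is the set of
dots enclosed by a pair of brackets.
\end{exm}

We refer to Example~\ref{classical} as the \emph{classical case}. In
that case, polytopes in hyperplanes parallel to $V$ are moved to $V$
along $(1,\ldots,1)$ without mention.

An element of a member $I$ of a nested set $N$ is \emph{superficial}
in $I$ when it lies in no smaller member of $N$. Every member has
such an element, since it is connected, while the maximal members
properly contained in it are pairwise disjoint and non-adjacent.
Hence $|N|\leq n$.

For a linear order $\prec$ on $S$, let $I_i$ be the component of
$\{j\mid j\preceq i\}$ that contains $i$. Then
$N_\prec=\{I_1,\ldots,I_n\}$ is a nested set with $n$ members. It
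contains all the components of all segments of $\prec$, and so it
contains the components of every $I_i-i$.

Conversely, let $N$ be nested and $S\in N$. Go through the members
of $N$ by non-decreasing size, listing the superficial elements of
each in turn. A neighbour of $I\in N$ outside $I$ is superficial in
a member that properly contains $I$, so it is listed after all the
elements of $I$. Therefore $N\subseteq N_\prec$ for the resulting
order, which we call \emph{adapted} to $N$. In particular, the
maximal simplices of $C(W,G)$ are the sets $wN_\prec$.

Given positive \emph{weights} $\rho_{I,i}$, for all tubes $I$ and
$i\in I$, define the \emph{normals}
\begin{equation}\label{u}
u_{wI}=\sum_{i\in I}\rho_{I,i}\,w\omega_i .
\end{equation}
The normals are \emph{standard} when all the weights equal $1$. In
the classical case, the standard normals are those of
$\mathbf{PA}_n$.

\begin{lem}\label{fan}
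The cones spanned by $\{u_\beta\mid\beta\in U\}$, for $U\in C(W,G)$,
form a complete simplicial fan whose underlying complex is $C(W,G)$.
\end{lem}

\begin{proof}
It suffices to show that every $u\in V^*$ is, in exactly one way, a
combination with positive coefficients of the normals of a simplex.
There is a unique $wJ$ such that
$u=\sum_{i\in J}\lambda_iw\omega_i$ with all $\lambda_i>0$. The
required simplex must be of the form $wN$, where the maximal members
of $N$ are the components of $J$. Since such a component $I$ has a
superficial element, the coefficient of $u_{wI}$ must be
$\min_{i\in I}\lambda_i/\rho_{I,i}$. Subtracting these terms leaves
a non-negative combination supported on a proper subset of each
component. Both existence and uniqueness follow by induction
on~$|J|$.
\end{proof}

\begin{lem}\label{adjacent}
Two maximal simplices $U$, $U'$ differ in a single element exactly
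in the following cases.

\emph{(1)} $U=wN_\prec$ and $U'=wN_{\prec'}$, where $\prec'$ is
obtained by exchanging two consecutive elements $p\prec q$ such that
$p\in I_q$. Then $U-U'=\{wI_p\}$.

\emph{(2)} $U=wN_\prec$ and $U'=ws_iN_\prec$, where $i$ is the last
element of $\prec$. Then $U-U'=\{wS\}$.
\end{lem}

\begin{proof}
In (1), the tube $I_p$, which contains $p$ and not $q$, is replaced
by one that contains $q$ and not $p$, and the other tubes remain. In
(2), the only tube containing $i$ is $S$. So the listed pairs are as
claimed.

By Lemma~\ref{fan}, a simplex $wN$ with $n-1$ elements lies in
exactly two maximal ones. If $S\notin N$, they are given by (2).
Otherwise, one member of $N$ has two superficial elements $p$ and
$q$. They are consecutive in an adapted order, and the order remains
adapted when they are exchanged. This gives (1).
\end{proof}

For $b:\mathcal{B}\to\mathbf{R}$, let
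\[
P(b)=\{x\in V\mid u_\beta(x)\geq b(\beta)\text{ for all }
\beta\in\mathcal{B}\}.
\]
We call $b$ \emph{admissible} when $P(b)$ is a polytope whose inner
normal fan is the fan of Lemma~\ref{fan}. Equivalently, $P(b)$ is a
simple $n$-dimensional polytope that realises $C(W,G)$, and the
facet labelled by $\beta$ lies in the hyperplane $u_\beta=b(\beta)$.
For a maximal simplex $U$, let $v_U$ be the solution of the
equations $u_\beta(x)=b(\beta)$, $\beta\in U$. We use the
wall-crossing criterion, valid for every complete simplicial fan.

\begin{lem}[{\cite[Lemma~2.1]{CFZ02}}]\label{wall}
A function $b$ is admissible iff $u_\beta(v_{U'})>b(\beta)$ for all
maximal simplices $U$, $U'$ with $U-U'=\{\beta\}$. In that case the
points $v_U$ are the vertices of $P(b)$.
\end{lem}

A polytope is \emph{integral} when the differences of its vertices
belong to $Q$. In the classical case, this means that a translate of
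it has vertices in $\mathbf{Z}^{n+1}$. In that case we define the
\emph{size} of a polytope as the least $K$ such that a translate of
it lies in $[0,K]^{n+1}$.

\section{The vertices and edges}\label{edges}

From here until Section~\ref{vary}, the normals are standard. We
compute the points $v_U$ and the differences of adjacent ones as
linear functions of $b$. For an arbitrary $J\subseteq S$, let
$b(wJ)$ be the sum of $b(wI)$ over the components $I$ of $J$. In
particular, $b(\emptyset)=0$.

\subsection{Vertices}

For $U=wN_\prec$, the point $v_U$ is
\begin{equation}\label{vertex}
v(w,\prec)=\sum_{i\in S}y_i\,w\alpha_i,\qquad
y_i=b(w\{j\mid j\preceq i\})-b(w\{j\mid j\prec i\}).
\end{equation}
Indeed, $y_i=b(wI_i)-b(w(I_i-i))$, and induction on $|I_i|$ gives
$\sum_{j\in I_i}y_j=b(wI_i)$.

\subsection{Edges}

For distinct $p,q\in J\subseteq S$, let
\[
\mu(wJ;p,q)=b(wJ)-b(w(J-p))-b(w(J-q))+b(w(J-p-q)).
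\]
This is $0$ when $p$ and $q$ lie in different components of $J$, and
it is $\mu(wI;p,q)$ when both lie in the component $I$. If $\prec'$
is obtained by exchanging consecutive elements $p\prec q$, and $J$
is the segment ending in $q$, then (\ref{vertex}) gives
\begin{equation}\label{first}
v(w,\prec')-v(w,\prec)=\mu(wJ;p,q)\,w(\alpha_p-\alpha_q).
\end{equation}

If $i$ is the last element of $\prec$, then the numbers $y_j$,
$j\neq i$, are the same for $w$ and $ws_i$. Since
$s_i\alpha_i=-\alpha_i$ and $s_i\alpha_j=\alpha_j+|c_{ij}|\alpha_i$
for $j\neq i$, we obtain
\begin{equation}\label{second}
v(ws_i,\prec)-v(w,\prec)=\ell(w,\prec)\,w\alpha_i,
\end{equation}
where
\[
\ell(w,\prec)=2b(w(S-i))-b(wS)-b(ws_iS)+\sum_{j\neq i}|c_{ij}|\,y_j .
\]

We call \emph{lengths} the linear forms $\mu(wI;p,q)$, for $I$ a
tube, and $\ell(w,\prec)$. By Lemma~\ref{adjacent}, (\ref{first})
and (\ref{second}), they are exactly the differences
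$u_\beta(v_{U'})-b(\beta)$ of Lemma~\ref{wall}. The vectors
$w(\alpha_p-\alpha_q)$ and $w\alpha_i$ are primitive in $Q$. Hence,
for an admissible $b$, the lengths are the lattice lengths of the
edges of $P(b)$.

Let $S_{i,k}=\{j\in S\mid c_{ij}\leq -k\}$. If $\prec$ lists $S-i$
by non-increasing $|c_{ij}|$ and ends in $i$, then the sets
$S_{i,1}$, $S_{i,2}$, $S_{i,3}$ are segments, and $\ell(w,\prec)$
equals
\[
\delta(w,i)=2b(w(S-i))-b(wS)-b(ws_iS)+\sum_{k=1}^3 b(wS_{i,k}).
\]

\begin{dfn}
The \emph{elementary lengths} are the forms $\mu(wI;p,q)$ such that
$I$, $I-p$ and $I-q$ are tubes, one for each choice of $wI$ and
$\{p,q\}$, and the forms $\delta(w,i)=\delta(ws_i,i)$, one for each
pair $\{w,ws_i\}$.
\end{dfn}

For the forms $\mu$, which concern a single graph associahedron, the
reduction below to the elementary ones is known from \cite{PPP23}.
For the forms $\ell$, we use the exchange argument behind the greedy
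algorithm of Edmonds, \cite{E70}.

\begin{prop}\label{sum}
Every length is a non-empty sum of elementary lengths, with
repetitions allowed.
\end{prop}

\begin{proof}
For $\mu(wI;p,q)$, we use induction on $|I|$ and, for a fixed $I$,
on the number of cut vertices of $I$ among $p$ and $q$. If there are
none, the length is elementary. Suppose that $I-p$ is disconnected.
Take a component of $I-p$ that does not contain $q$, and in it an
element $r$ at the greatest distance from $p$ within $I$. Then $I-r$
is a tube. Expanding the definition, we see that
\[
\mu(wI;p,q)-\mu(w(I-r);p,q)=\mu(wI;r,q)-\mu(w(I-p);r,q).
\]
The last term vanishes. So $\mu(wI;p,q)$ is the sum of
$\mu(w(I-r);p,q)$ and $\mu(wI;r,q)$, and the induction hypothesis
applies to both.

Consider now $\ell(w,\prec)$, with $i$ the last element. Suppose
that $p\prec q$ are consecutive elements of $S-i$ with
$|c_{ip}|<|c_{iq}|$. With $\prec'$ and $J$ as in (\ref{first}), we
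have
\[
\ell(w,\prec)=\ell(w,\prec')+(|c_{iq}|-|c_{ip}|)\,\mu(wJ;p,q).
\]
The last term is zero or a sum of elementary lengths. Finitely many
such exchanges sort $S-i$ by non-increasing $|c_{ij}|$, and then the
remaining term is $\delta(w,i)$.
\end{proof}

\section{The admissible right-hand sides}

We can now describe the cone of admissible functions, i.e.\ the type
cone of our fan, whose closure is the deformation cone.

\begin{thm}\label{cone}
A function $b$ is admissible iff all its elementary lengths are
positive, and none of these conditions follows from the others. For
an admissible $b$, the polytope $P(b)$ is integral iff all the
elementary lengths are integers.
\end{thm}

To show that no condition is redundant, we need a supply of
$W$-invariant functions. For a function $f$ on tubes and
$z\in\mathbf{R}^n$, let
\[
b_{f,z}(wI)=f(I)+\sum_{i\in I}z_i .
\]

\begin{rem}\label{inv}
For $b_{f,z}$, the value of $\mu(wI;p,q)$ depends neither on $w$ nor
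on $z$, and we denote it by $\mu_f(I;p,q)$. The value of
$\delta(w,i)$ does not depend on $w$, and $z$ contributes
$-\sum_jc_{ij}z_j$ to it. Since the Cartan matrix is invertible, for
every $f$ and every number $d$ there is a unique $z$ that makes all
$\delta(w,i)$ equal to $d$.
\end{rem}

\begin{lem}\label{one}
Let $I$, $I-p$ and $I-q$ be tubes, for distinct $p,q\in I$. There is
an integer-valued $f$ such that $\mu_f(I;p,q)=1$, while all the
other elementary $\mu_f$ are at least $6$.
\end{lem}

\begin{proof}
A number $\mu_f(J;p',q')$ involves $f(J)$ with the coefficient $1$,
and otherwise only values on smaller tubes. So, by choosing the
values of $f$ in order of size, we can make these numbers as large
as we wish. Do this for the tubes of size less than $|I|$. Then add
a positive integer $h$ to both $f(I-p)$ and $f(I-q)$, which
decreases none of the numbers fixed so far. Choose $f(I)$ so that
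$\mu_f(I;p,q)=1$. Any other elementary $\mu_f(I;p',q')$ is now $h$
or $2h$ plus a number independent of $h$, so it is at least $6$ for
large $h$. Finally, choose large values on the remaining tubes, in
order of size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
The criterion for admissibility follows from Lemma~\ref{wall} and
Proposition~\ref{sum}. The graph of a polytope is connected, so
$P(b)$ is integral iff all the lengths are integers. By
Proposition~\ref{sum}, it is enough to require this of the
elementary ones.

It remains to make a given elementary length zero while the others
stay positive. For $\mu(wI;p,q)$, take $f$ from Lemma~\ref{one},
choose $z$ so that all the $\delta$'s equal $6$, and lower the
single value $b_{f,z}(wI)$ by $1$. Then $\mu(wI;p,q)$ becomes $0$,
and $\mu(w'I;p,q)$ remains $1$ for $w'I\neq wI$. Every other
elementary length was at least $6$, and it remains positive because
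its coefficients are at most $5$.

For $\delta(w,i)$, take $b_{f,z}$ with all the elementary $\mu$'s
positive and all the $\delta$'s equal to $2$, and raise its values
at $wS$ and $ws_iS$ by $1$. No $\mu$ decreases, $\delta(w,i)$
becomes $0$, and every other $\delta$ decreases by at most $1$.
\end{proof}

In the classical case, there is one condition for each
$\beta\in\mathcal{B}$ with $|\beta|\geq 2$, and one for each edge of
the permutohedron. Suppose that the polytope lies in the hyperplane
$x_0+\ldots+x_n=z_0$ and that
\[
b(wI)=\varphi(|I|)+\sum_{j\in I}z_j,\qquad
\varphi(0)=\varphi(1)=0,\quad z_{n+1}=0.
\]
Moving the polytope to $V$ does not change the second differences of
$z_0,\ldots,z_{n+1}$. So the elementary lengths are
\begin{equation}\label{symm}
\begin{array}{ll}
\varphi(k)-2\varphi(k-1)+\varphi(k-2), & 2\leq k\leq n,\\[1ex]
z_{j-1}-2z_j+z_{j+1}
-2\bigl(\varphi(n)-\varphi(j-1)-\varphi(n-j)\bigr),\quad
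& 1\leq j\leq n.
\end{array}
\end{equation}

\begin{exm}
For $n\geq 2$, the polytope $\mathbf{PA}_n$ has $z_j=3^{n+1-j}$ for
$0\leq j\leq n$, and $\varphi(k)=(3^k-3k)/(3^n-n-1)\in[0,1)$ for
$1\leq k\leq n$. The first row of (\ref{symm}) consists of
$3/(3^n-n-1)$ and the numbers $4\cdot3^{k-2}/(3^n-n-1)$, $k\geq 3$.
The numbers in the second row exceed $3-2$. This recovers
\cite[Theorem~5.2]{BIP19}. The size of $\mathbf{PA}_n$ is
$2\cdot 3^n-3$, so an integral dilate of it has size at least
$(3^n-n-1)(2\cdot3^{n-1}-1)$.
\end{exm}

\section{The least realisation}

We define the polytope $\mathbf{L}_n$ in the notation of
\cite{BIP19}. Let
\[
\theta(r)=(2n+2-r)\binom{r+1}{3}-\binom{r}{2}.
\]
Then $\mathbf{L}_n$ is the set of points of the hyperplane
$x_0+\ldots+x_n=\theta(n+1)$ that satisfy
\[
x_{i_1}+2x_{i_2}+\ldots+k(x_{i_k}+\ldots+x_{i_{k+l}})\geq
\theta(l+1)+\ldots+\theta(l+k)+\binom{k}{2}
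\]
whenever $1\leq k\leq k+l\leq n$ and
$i_1,\ldots,i_{k+l}\in\{0,\ldots,n\}$ are distinct.

To describe its vertices, put
\[
g_j=2j(n+1-j)-1,\qquad h_j=g_{j+1}+\ldots+g_n .
\]
Given a complete bracketing of $i_0\cdot i_1\cdot\ldots\cdot i_n$,
let $l_j$ and $r_j$ be the numbers of letters in the two factors
multiplied at the $j$th dot. Let $t_j=l_jr_j-1$, which is Loday's
coordinate decreased by $1$, and let $t_0=t_{n+1}=0$. We assign to
this bracketing the point with coordinates
\begin{equation}\label{coord}
x_{i_j}=h_j+t_j-t_{j+1},\qquad 0\leq j\leq n.
\end{equation}

\begin{thm}\label{main}
The polytope $\mathbf{L}_n$ realises $C$ and has the normal fan of
$\mathbf{PA}_n$. Its vertices are the integer points (\ref{coord}),
and its size is
\[
h_0=\frac{n(n+1)(n+2)}{3}-n.
\]
Every integral polytope with this normal fan is the Minkowski sum of
$\mathbf{L}_n$ and an integral polytope.
\end{thm}

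\begin{exm}
The vertices of $\mathbf{L}_2$ are the permutations of $(6,2,1)$ and
$(5,4,0)$. The 120 vertices of $\mathbf{L}_3$ are the permutations
of
\[
(17,11,4,2),\quad (16,13,3,2),\quad (15,14,4,1),\quad
(15,13,6,0),\quad (17,9,8,0).
\]
\end{exm}

We derive Theorem~\ref{main} from a statement about arbitrary $W$
and $G$. Among the integral polytopes $P(b)$ with $b$ admissible,
call one \emph{least} when it is a Minkowski summand of each of
them. It is then unique up to translation. Recall that $G$ is a
\emph{block graph} when the vertices of every cycle of $G$ are
pairwise adjacent. Trees and complete graphs are examples.

\begin{thm}\label{block}
A least polytope exists for $C(W,G)$ iff $G$ is a block graph. In
that case it is $P(b_{f,z})$, where $f(I)=\binom{|I|}{2}$ and $z$ is
the unique vector that makes all $\delta(w,i)$ equal to $1$.
Moreover, the complementary summands are integral.
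\end{thm}

\begin{lem}\label{graph}
The graph $G$ is a block graph iff
\begin{itemize}
\item[$(\ast)$] for distinct $p,q\in I$, if $I$, $I-p$ and $I-q$ are
tubes, then $I-p-q$ is a tube or empty.
\end{itemize}
\end{lem}

\begin{proof}
If $(\ast)$ fails, take two components of $I-p-q$. Each contains a
neighbour of $p$ and a neighbour of $q$, because $I-q$ and $I-p$ are
connected. So some cycle meets both components, and it has
non-adjacent vertices.

Conversely, take a shortest cycle with two non-adjacent vertices
$r$ and $r'$. If it has no chord, then $(\ast)$ fails for its vertex
set and the pair $r,r'$. If it has a chord $pq$, then each of the
two shorter cycles through this chord has pairwise adjacent
vertices. So $r$ and $r'$ are distinct from $p$ and $q$ and adjacent
to both, and $(\ast)$ fails for $I=\{p,q,r,r'\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{block}]
For $f(I)=\binom{|I|}{2}$, an elementary $\mu_f(I;p,q)$ equals $1$
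minus the number of pairs of elements that lie in different
components of $I-p-q$. By Lemma~\ref{graph}, all the elementary
$\mu_f$ equal $1$ iff $G$ is a block graph.

Let $G$ be a block graph, and let $b^0=b_{f,z}$ be as in the
statement. All its elementary lengths equal $1$. By
Theorem~\ref{cone}, $b^0$ is admissible and $P(b^0)$ is integral.
Let $b$ be admissible with $P(b)$ integral, and put $b'=b-b^0$. The
elementary lengths of $b'$ are non-negative, so $b'+\varepsilon b^0$
is admissible for every $\varepsilon>0$. Letting $\varepsilon$ tend
to $0$, we see that all the points $v_U(b')$ lie in $P(b')$. Let $R$
be their convex hull. Since $v_U(b)=v_U(b^0)+v_U(b')$, the polytope
$R$ is integral, and
\[
P(b)\subseteq P(b^0)+R\subseteq P(b^0)+P(b')\subseteq P(b).
\]

Conversely, suppose that some $P(b^0)$ is least. If it is a summand
of $P(b)$, then each of its edges is a summand of the corresponding
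edge of $P(b)$, and so is not longer. By Lemma~\ref{one},
Remark~\ref{inv} and Theorem~\ref{cone}, each elementary $\mu$ takes
the value $1$ on some admissible $b$ with $P(b)$ integral. Hence,
all the elementary $\mu$'s of $b^0$ equal $1$. Fix $w$ and put
\[
f^0(I)=b^0(wI)-\sum_{i\in I}b^0(w\{i\}).
\]
Then $f^0$ vanishes on singletons, and all the elementary
$\mu_{f^0}$ equal $1$. If $p$ and $q$ are two leaves of a spanning
tree of a tube $I$, then $I-p$ and $I-q$ are tubes, and $I-p-q$ is a
tube or empty. Induction on $|I|$ gives $f^0(I)=\binom{|I|}{2}$. By
the first paragraph, $G$ is a block graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The inequalities of $\mathbf{L}_n$ are given by
$\varphi(k)=\binom{k}{2}$ and $z_j=\theta(n+1-j)$. We have
$\theta(0)=\theta(1)=0$ and
\[
\theta(r+1)-2\theta(r)+\theta(r-1)=2r(n+1-r)-1.
\]
Hence $z_{j-1}-2z_j+z_{j+1}=g_j$ and $z_j-z_{j+1}=h_j$. We also have
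the identity
\[
\varphi(l+r-1)-\varphi(l-1)-\varphi(r-1)=lr-1.
\]
For $l=j$ and $r=n+1-j$, it shows that the second row of
(\ref{symm}) consists of $1$'s. A path is a block graph, so
$\mathbf{L}_n$ is the least polytope of Theorem~\ref{block}.

For $l=l_j$ and $r=r_j$, the same identity and (\ref{vertex}) give
$x_{i_j}+\ldots+x_{i_n}=z_j+t_j$ at the vertex corresponding to a
bracketing. This is equivalent to (\ref{coord}). Finally, the facet
inequalities with $k=1$ and $l=0$, $l=n-1$ read $x_i\geq 0$ and
$x_i\leq z_0-z_1=h_0$. So the size is
$h_0=g_1+\ldots+g_n=2\binom{n+2}{3}-n$.
\end{proof}

Another choice of lattice coordinates does not lead to a smaller
cube.

\begin{cor}
An integral polytope with the normal fan of $\mathbf{PA}_n$ has
width at least $h_0$ with respect to every non-zero linear form on
$V$ that is integral on $Q$.
\end{cor}

\begin{proof}
It suffices to consider $\mathbf{L}_n$ and, by symmetry, a form
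$u=\sum\lambda_j\omega_j$ with non-negative integers $\lambda_j$.
Let $x$ be a vertex with non-increasing coordinates, and let $x'$ be
$x$ written backwards. Then
$\omega_j(x')-\omega_j(x)\geq x_0-x_n$ for every $j$, so the width
is at least $(x_0-x_n)\sum\lambda_j$. If $n\neq 2$, some bracketing
has $t_1=t_n=0$, so we may take $x_0-x_n=h_0$. If $n=2$, the width
is $h_0=6$ for $\omega_1$ and $\omega_2$, and at least $10$
otherwise.
\end{proof}

\section{Varying the normals}\label{vary}

We return to the classical case, and no longer prescribe the
normals. A realisation $P\subseteq V$ of $C$ is \emph{symmetric}
when every permutation $w$ of coordinates maps $P$ to itself, and
the facet labelled by $\beta$ to the facet labelled by $w\beta$. An
integral realisation is \emph{Delzant} when, at each vertex, the
primitive normals of the facets form a basis of the lattice
$\mathbf{Z}\omega_1+\ldots+\mathbf{Z}\omega_n$. The polytope
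$\mathbf{L}_n$ has both properties.

\begin{thm}\label{normals}
\emph{(a)} Every symmetric Delzant realisation of $C$ has
$\mathbf{L}_n$ as a Minkowski summand.

\emph{(b)} Every symmetric integral realisation of $C$ has size at
least $2n^2-n$.

\emph{(c)} There are symmetric integral realisations of $C$ of size
$n^3/6+O(n^2)$.
\end{thm}

The proof rests on two lemmas. We write $F_I$ for the facet labelled
by $wI$ with $w$ the identity.

\begin{lem}\label{positive}
Let $P$ be a symmetric realisation of $C$. After replacing $P$ by
$-P$ if necessary, its inner normals are of the form (\ref{u}) with
positive weights, and $v_0>\ldots>v_n$ for every vertex $v$ of
$F_S$.
\end{lem}

\begin{proof}
An inner normal $u_I$ of $F_I$ is fixed by $s_i$ for every
$i\notin I$. So $u_I=\sum_{i\in I}\rho_{I,i}\omega_i$ with real
coefficients, and $wu_I$ is an inner normal of the facet $wI$. For
every order $\prec$, the matrix of $u_{I_1},\ldots,u_{I_n}$ is
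triangular with respect to $\prec$, and its determinant is
\begin{equation}\label{det}
\rho_{I_1,1}\cdots\rho_{I_n,n}.
\end{equation}
This is non-zero, since these are the normals at a vertex. Given
$i\in I$, we have $I=I_i$ for an order that starts with $I-i$
followed by $i$. Hence, no $\rho_{I,i}$ is zero.

Let $v$ be a vertex of $F_S$. The facets $wS$ are pairwise disjoint,
so the coordinates of $v$ are distinct. If $v\in F_I$ and $i\in I$,
then
\[
0\leq u_I(s_iv-v)=\rho_{I,i}(v_{i-1}-v_i).
\]
For $I=S$, this shows that the sign $\epsilon_i$ of $v_{i-1}-v_i$
does not depend on $v$. For a general $I$, it then shows that
$\rho_{I,i}$ has the sign $\epsilon_i$.

Exchanging $v_0$ and $v_n$ adds
$(v_0-v_n)(\alpha_1+\ldots+\alpha_n)$ to $v$, and it strictly
increases $u_S$. So the sign of $v_0-v_n$ does not depend on $v$
either. If $v\in F_{\{i\}}$, this exchange does not decrease
$\epsilon_i\omega_i$, so that sign is $\epsilon_i$. Therefore all
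the $\epsilon_i$ are equal, and they are positive for $P$ or for
$-P$.
\end{proof}

For the second lemma, identify the maximal nested sets of the path
with the triangulations of a polygon with vertices $0,\ldots,n+1$.
A tube $I_j=\{a+1,\ldots,d-1\}$ corresponds to the triangle
$(a,j,d)$. Thus, a tube $\{a+1,\ldots,d-1\}$ belongs to the nested
set iff $ad$ is an edge of the triangulation. The pairs of
Lemma~\ref{adjacent}(1) are given by \emph{flips} and their
inverses. For $a<j<k<d$, the flip $(a,j,k,d)$ replaces the triangles
$(a,j,k)$, $(a,k,d)$ by $(a,j,d)$, $(j,k,d)$.

Let $m=\lfloor n/2\rfloor$. For $I=\{a+1,\ldots,d-1\}$, we use the
weights
\begin{equation}\label{weights}
\rho_{I,j}=j-a\quad\text{if } j\leq m,\qquad\quad
\rho_{I,j}=d-j\quad\text{if } j>m.
\end{equation}

\begin{lem}\label{half}
There are integers $t_j(T)$ and $M_j$, for $j\in S$ and $T$ a
triangulation, with the following properties.

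\emph{(1)} For each tube $I$, the sum
$\sum_{j\in I}\rho_{I,j}t_j(T)$ is the same for all $T$ whose nested
set contains $I$.

\emph{(2)} A flip $(a,j,k,d)$ increases $t_j$, decreases $t_k$, and
preserves $t_i$ for $i\notin\{a,j,k,d\}$.

\emph{(3)} $0\leq t_j(T)\leq M_j$, and
$M_1+\ldots+M_n=n^3/12+O(n^2)$.
\end{lem}

\begin{proof}
Let $E_0,\ldots,E_{n+1}$ be the standard basis of
$\mathbf{Z}^{n+2}$, and let
\[
D_{ajd}=(d-a)E_j-(d-j)E_a-(j-a)E_d .
\]
Note that $D_{ajd}+D_{jkd}=D_{ajk}+D_{akd}$. Let $\tau(T)$ be the
sum, over the triangles $a<j<d$ of $T$, of the vectors
\[
\begin{array}{ll}
(d-m)D_{ajd} & \text{if } d\leq m,\\
(j-a)(E_a+E_j+E_d)\quad & \text{if } j\leq m<d,\\
(d-j)(E_a+E_j+E_d) & \text{if } a\leq m<j,\\
(m+1-a)D_{ajd} & \text{if } m<a.
\end{array}
\]
(The two middle rows are the area terms of Gelfand, Kapranov and
Zelevinsky, \cite[Chapter~7]{GKZ94}, for points equally spaced on
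two parallel lines.) Going through the five positions of $m$
relative to $a<j<k<d$, we find that the flip $(a,j,k,d)$ changes
$\tau$ by the vector $\Delta$ equal to
\[
\begin{array}{ll}
(d-k)D_{ajk} & \text{if } d\leq m,\\
(m+1-k)D_{ajk} & \text{if } k\leq m<d,\\
(d-k)(E_j-E_a)+(j-a)(E_d-E_k)\quad & \text{if } j\leq m<k,\\
-(j-m)D_{jkd} & \text{if } a\leq m<j,\\
-(j-a)D_{jkd} & \text{if } m<a.
\end{array}
\]
In every case, $\Delta$ is supported on $\{a,j,k,d\}$, and
\begin{equation}\label{signs}
\Delta_a\leq 0,\qquad \Delta_j>0,\qquad \Delta_k<0,\qquad
\Delta_d\geq 0.
\end{equation}

Let $I=\{a'+1,\ldots,d'-1\}$. The triangulations containing $a'd'$
are connected by flips that preserve this edge. The quadrilateral of
such a flip either has no vertex in $I$, or satisfies $a'\leq a$ and
$d\leq d'$. We claim that $\sum_{i\in I}\rho_{I,i}\Delta_i=0$ also
in the latter case. If $\Delta_{a'}\neq 0$, then $a'\leq m$, and if
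$\Delta_{d'}\neq 0$, then $d'>m$. The formulae (\ref{weights}) give
the weight $0$ at such an endpoint, so we may extend the sum to
$a'\leq i\leq d'$. In the middle row of the table, the sum is
$(d-k)(j-a)-(j-a)(d-k)=0$. In the other rows, the weight is an
affine function of $i$ on the support of $\Delta$, and the vectors
$D$ are orthogonal to affine functions. This proves (1) for $\tau$.

In particular, $\tau_j$ has a single value on the triangulations
with no diagonal at $j$, i.e.\ those with the tube $\{j\}$. Let
$t_j(T)$ be $\tau_j(T)$ minus this value. Then (1) and (2) hold.

By (\ref{signs}), a flip or an inverse flip that creates a diagonal
at $j$ does not decrease $t_j$. Such moves lead to any $T$ from a
triangulation with no diagonal at $j$, and they lead from $T$ to the
triangulation $T_j$ whose diagonals all end at $j$. So
$0\leq t_j(T)\leq M_j$ for $M_j=t_j(T_j)$.

Let $j\leq m$. We can reach $T_j$ from a triangulation with no
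diagonal at $j$ by the flips $(j-1,j,k,k+1)$, $k=j+1,\ldots,n$,
followed by the inverses of the flips $(i-1,i,j,n+1)$,
$i=j-1,\ldots,1$. A move of the first group adds $k-j+1$ to $t_j$ if
$k\leq m$, and $1$ otherwise. A move of the second group adds
$m+1-j$. Hence
\[
M_j=\binom{m+1-j}{2}+(n-j)+(j-1)(m+1-j),
\]
and $M_1+\ldots+M_m=2\binom{m+1}{3}+O(n^2)=n^3/24+O(n^2)$. The
definition of $\tau$ is symmetric under $i\mapsto n+1-i$,
$m\mapsto n-m$, so the same estimate holds for
$M_{m+1}+\ldots+M_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normals}]
(a) Reading the bracketed products backwards in (\ref{coord}) shows
that $-\mathbf{L}_n$ is a translate of $\mathbf{L}_n$. So we may
assume that $P$ itself satisfies the conclusion of
Lemma~\ref{positive}. For primitive normals, the weights are
positive integers, and every product (\ref{det}) equals $1$. Each
weight occurs in such a product. Hence the normals are standard, and
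Theorem~\ref{main} applies.

\vspace{1ex}

(b) Again, let $P$ satisfy the conclusion of Lemma~\ref{positive}.
Let $z_j$ be the minimum of $\omega_j$ on $P$, which is attained on
$F_{\{j\}}$, and let $t_j=\omega_j-z_j$. Put $z_j=t_j=0$ for
$j=0,n+1$, and let $g_j$ now denote $z_{j-1}-2z_j+z_{j+1}$. By
symmetry, the size of $P$ is
\[
\max x_0-\min x_n=-z_1-z_n=g_1+\ldots+g_n.
\]

Fix $j$. Start with the order $j,j-1,\ldots,1,j+1,\ldots,n$, for
which $t_j=0$ at the corresponding vertex of $F_S$, and move $j$ to
the end by $n-1$ exchanges. Each exchange is as in
Lemma~\ref{adjacent}(1), and it leaves the facet $F_{I_j}$. It keeps
the tubes $I_i$ for $i\in I_j-j$, and so it keeps the values of
these $t_i$. Since $u_{I_j}$ increases, the integer $t_j$ increases.
At the final vertex $v$, we thus have $t_j\geq n-1$. Also
$t_{j-1}=t_{j+1}=0$ there, because $I_i=\{i\}$ for
$i\in\{j-1,j+1\}\cap S$. The number $v_{j-1}-v_j$ is positive, and
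it is an integer since $s_jv-v\in Q$. Therefore
\[
1\leq v_{j-1}-v_j=g_j+t_{j-1}-2t_j+t_{j+1}\leq g_j-2(n-1),
\]
and the size is at least $n(2n-1)$.

\vspace{1ex}

(c) Take the numbers of Lemma~\ref{half}. Define integer points by
(\ref{coord}), this time with $t_j=t_j(T)$, $g_j=2M_j+1$ and
$h_j=g_{j+1}+\ldots+g_n$. At the point given by $w$ and $T$, the
form $w\omega_j$ has the value $h_j+\ldots+h_n+t_j(T)$. Use the
normals with the weights (\ref{weights}). By Lemma~\ref{half}(1),
$u_\beta$ has the same value at all the points whose simplices
contain $\beta$. Let $b(\beta)$ be this value, so that our points
are the $v_U$ of Lemma~\ref{wall}.

We check the inequalities of that lemma. A flip $(a,j,k,d)$ removes
the tube $\{a+1,\ldots,k-1\}$, on which only $t_j$ changes, and it
increases. The inverse flip removes $\{j+1,\ldots,d-1\}$, on which
only $t_k$ changes, and it increases. For the pairs of
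Lemma~\ref{adjacent}(2), note that
\[
x_{i_{j-1}}-x_{i_j}=g_j+t_{j-1}-2t_j+t_{j+1}\geq 1 .
\]
Passing from $w$ to $ws_j$ adds $(x_{i_{j-1}}-x_{i_j})\,w\alpha_j$
to the point, which increases $u_{wS}$. Hence, our points are the
vertices of a symmetric integral realisation of $C$. As in (b), its
size is $g_1+\ldots+g_n=n^3/6+O(n^2)$.
\end{proof}

Already for $n=4$, we have $(M_1,\ldots,M_4)=(4,3,3,4)$. The
polytope of (c) then has size $32$, while $\mathbf{L}_4$ has size
$36$.

Without any assumption of symmetry, an integral realisation of size
$K$ has at most $(K+1)^n$ vertices. Since $C$ has
$(2n)!/n!\geq(n+1)^n$ maximal simplices, we get $K\geq n$. So
$\Theta(\log n)$ bits per coordinate are necessary and sufficient
for an integral realisation of $C$. The exact exponent is not
settled by our bounds.

\begin{que}
Does every integral realisation of $C$, or at least every symmetric
one, have size $\Omega(n^3)$?
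\end{que}

\end{document}
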